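\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=630pt,textwidth=468pt,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
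\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Low-rank recovery from few product bases]{Low-rank matrix recovery from few product bases\\ via a one-sided null space property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the simplest experiments on $n$ qubits, every qubit is measured in a basis of its own. We ask how many such product bases, fixed in advance, are needed to determine every state of rank at most $r$ among all states. In dimension $d=2^n$, compressed sensing gives the bound $rd\,\mathrm{polylog}(d)$. We show that $(2nr)^{O(\log 2n)}$ product bases suffice for every rank, and that polynomially many in $n$ suffice for every fixed rank. More precisely, we find that $d^{o(1)}$ product bases suffice if and only if $r=d^{o(1)}$. We then turn to stability. For every $\eps>0$, we construct $d^{\eps}\,\mathrm{poly}(r)$ product bases for which least squares over the positive semidefinite cone recovers all approximately rank-$r$ states from noisy data, with error constants polynomial in $d$. Polynomial growth of these constants is unavoidable. Positivity is essential as well: nuclear norm minimization needs at least $\frac29(3/2)^n$ product bases to recover all Hermitian matrices of rank two. The proofs rest on a null space property for matrices with few negative eigenvalues, which we derive from a small ball estimate for the entries of a matrix.
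\end{abstract}

\maketitle

\section{Introduction}

Quantum state tomography is one of the main applications of low-rank matrix recovery. Each measurement setting has to be implemented separately, so it is desirable to use few of them, and in many experiments only measurements of individual qubits are available \cite{AKG,Steffens}. This article is concerned with the number of such settings required for states of low rank.

We begin with the model. Let $d=2^n$, and index the standard basis $(e_s)$ of $\CC^d=(\CC^2)^{\otimes n}$ by $s\in\FF_2^n$. A \emph{product basis} is a unitary $g=g_1\otimes\dots\otimes g_n$ with $g_i\in U(2)$. A list $\cG$ of $m$ product bases defines the measurement map
\begin{equation}\label{eq:map}
\cA=\cA_{\cG}:\CC^{d\times d}\to\CC^{md},\qquad Z\mapsto\big(\langle ge_s,Zge_s\rangle\big)_{g\in\cG,\;s\in\FF_2^n}.
\end{equation}
For a density operator $X$, the vector $\cA(X)$ lists all outcome probabilities. Given data $b=\cA(X)+w$, we estimate $X$ by solving
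\begin{equation}\label{eq:ls}
\min_{Z\succcurlyeq0}\ \norm{\cA(Z)-b}_{\ell_2}.
\end{equation}
We call $\cG$ \emph{rank-$r$ strictly complete} if
\[
\{Z\succcurlyeq0:\ \cA(Z)=\cA(X)\}=\{X\}\qquad\text{for every $X\succcurlyeq0$ with $\rank X\le r$}.
\]
The term is taken from \cite{BDK}, but we do not allow an exceptional set of states. Let $m(n,r)$ be the smallest length of such a list. Full tomography gives $m(n,r)\le3^n$. The basic question is whether $m(n,r)$ must grow exponentially in $n$ when the rank is small.

If entangled bases are allowed, the corresponding question is well understood. Four bases distinguish all pure states \cite{CHST15}, and $O(r)$ bases distinguish all states of rank $r$ \cite{KW}. For product bases, the benchmark comes from compressed sensing. Gross et al.\ \cite{GLFBE} recover a fixed state from $O(rd\log^2d)$ random Pauli expectation values. Liu \cite{Liu} proved a restricted isometry property for $O(rd\log^6d)$ of them, and this implies strict completeness \cite{KKD}. Each Pauli expectation value can be read off from one product basis, so $m(n,r)=O(rd\log^6d)$. Apart from logarithmic factors, we know of no better published bound that covers all states of rank $r$.

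Much smaller schemes are known for restricted classes of states. Generic pure states can be reconstructed from $O(n)$ product bases \cite{PZD,VD,GA}, and certain special pure states from two; see \cite{Feng}, which also surveys this line of work. For randomly drawn states of low rank, simulations indicate that few product bases suffice \cite{AKG,BDK}. These results leave the worst case open.

Our approach is related to that of Kabanava, Kueng, Rauhut and Terstiege \cite{KKRT}. For independent random measurements, they avoid restricted isometries by proving only a lower bound for $\norm{\cA(M)}_{\ell_2}$ on a cone. They obtain it from a small ball estimate, and they show that positivity then allows recovery by \eqref{eq:ls}. We adopt this use of positivity and also prove a lower bound on a cone, but both the cone and the estimate behind the bound are different. The rank null space property of \cite{KKRT} is false in our regime (Theorem~\ref{th:limits}), and the $d$ measurements of one basis are far from independent.

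\subsection{Uniform recovery from quasi-polynomially many product bases}

Our first result answers the question above.

\begin{theorem}\label{th:main}
Let $n\ge1$ and $1\le r<d$, and set $\Lambda=\log_2\big(2+n/\log_2(2r)\big)$. Then
\[
\max\{n,\ r^{\log_23}\}\ <\ m(n,r)\ \le\ \min\big\{(2nr)^{C_1\Lambda},\ (2n+1)^{2r}\big\},
\]
where $C_1$ is a universal constant. In particular, for any sequence of ranks $r=r(n)$,
\[
m(n,r)=d^{o(1)}\quad\Longleftrightarrow\quad r=d^{o(1)}.
\]
\end{theorem}

For instance, all states whose rank is polynomial in $n$ are determined by $n^{O(\log n)}$ product bases. The constructions depend on some rotation angles, and almost every choice of these angles works. We do not know whether $m(n,r)$ is bounded by a polynomial in $n$ and $r$ jointly.

\subsection{Stable recovery}

Every strictly complete list is stable with some finite constant (Lemma~\ref{lm:nsp}), but we have no useful bound on this constant for the lists of Theorem~\ref{th:main}. With somewhat more bases we obtain polynomial bounds. Here $X_c$ denotes the part of $X$ that remains after removing a best rank-$r$ approximation.

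\begin{theorem}\label{th:stable}
For every $0<\eps\le1$ there is $K=K(\eps)$ with the following property. For all $n\ge1$ and $1\le r<d$ there is a list of
\[
m\le K\,d^{\eps}\,(2r)^{C_2\log_2(2/\eps)}
\]
product bases such that all $X,Z\succcurlyeq0$ satisfy
\begin{equation}\label{eq:stable}
\norm{Z-X}_1\le d^K\big(\norm{X_c}_1+\norm{\cA(Z)-\cA(X)}_{\ell_2}\big).
\end{equation}
Here $C_2$ is a universal constant.
\end{theorem}

This is an analogue of \cite[Theorem 4]{KKRT} for product bases. The number $K(\eps)$ comes from a compactness argument on a bounded number of qubits, and we do not estimate it.

\subsection{Limits of product bases}

The corresponding constants in \cite{KKRT} do not depend on the dimension, and nuclear norm minimization succeeds there under the same conditions as \eqref{eq:ls}. Neither is possible with few product bases.

\begin{theorem}\label{th:limits}
Let $\cA$ be generated by any $m$ product bases.
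\begin{enumerate}
\item[(a)] Let $r\ge1$ and $D_1,D_2\ge0$. If $\norm{Z-X}_1\le D_1\norm{X_c}_1+D_2\norm{\cA(Z-X)}_{\ell_2}$ for all $X,Z\succcurlyeq0$, then
\[
D_1\ge\sqrt{2(3/2)^n/m}-1\qquad\text{and}\qquad D_2\ge\sqrt{2\cdot3^n/m}.
\]
\item[(b)] If $m<\frac29(3/2)^n$, then some Hermitian $X$ of rank at most two does not minimize $\norm{Z}_1$ among the Hermitian $Z$ with $\cA(Z)=\cA(X)$.
\end{enumerate}
\end{theorem}

Thus, whenever $m\le\sqrt d$, both terms in \eqref{eq:stable} must carry a positive power of $d$.

\subsection{Notation}

We write $\norm{\cdot}_p$ for the Schatten $p$-norm, $M(s,s')$ for the entries of $M$, and $\norm{M}_{\max}=\max_{s,s'}|M(s,s')|$. Note that $\norm{M}_{\max}\le\norm{M}_\infty\le d\norm{M}_{\max}$. A Hermitian $X$ is split as $X=X_r+X_c$, where $X_r$ keeps $r$ eigenvalues of largest modulus. For $c,z\in\FF_2^n$, the coordinatewise product is $cz$, and $\one$ is the all-ones vector. A \emph{Pauli basis} is a product basis whose factors are eigenbases of $\sigma_x$, $\sigma_y$ or $\sigma_z$. On zero qubits there is a single product basis, the number $1$.

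\section{Applications}

\subsection{Quantum state tomography}

Theorem~\ref{th:stable} applies directly to empirical frequencies.

\begin{corollary}
Let $X$ be a density operator. Measure $R$ independent copies of $X$ in each of the $m$ bases of Theorem~\ref{th:stable}, and let $b$ be the vector of relative frequencies. Then a solution $Z^\sharp$ of \eqref{eq:ls} satisfies
\[
\EE\norm{Z^\sharp-X}_1\le d^K\big(\norm{X_c}_1+2\sqrt{m/R}\big).
\]
\end{corollary}

\begin{proof}
The noise $w=b-\cA(X)$ obeys $\EE\norm{w}_{\ell_2}^2\le m/R$. Since $X$ is feasible, $\norm{\cA(Z^\sharp-X)}_{\ell_2}\le2\norm{w}_{\ell_2}$. Now apply \eqref{eq:stable}.
\end{proof}

Hence, for every $\eps>0$, there is $\delta>0$ such that all states of rank at most $d^\delta$ can be learned to any fixed accuracy by a convex program, from $O(d^\eps)$ fixed product bases and $\mathrm{poly}(d)$ copies. The gain lies in the number of bases. For the number of copies much better bounds are available with more bases; see \cite{Grewal} for pure states.

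\subsection{Identifiability of general matrices}

Uniqueness among matrices of low rank does not require positivity.

\begin{corollary}
If $\cG$ is rank-$2r$ strictly complete, then $\cA$ is injective on the complex $d\times d$ matrices of rank at most $r$.
\end{corollary}

\begin{proof}
Let $Y\in\ker\cA$ have rank at most $2r$. The Hermitian matrices $Y+Y^*$ and $i(Y-Y^*)$ lie in $\ker\cA$. Their quadratic forms vanish on $\ker Y$, so each has at most $2r$ negative eigenvalues. Both are zero by Lemma~\ref{lm:nsp} below.
\end{proof}

\section{The one-sided null space property}

Let $\cN_r$ be the set of Hermitian matrices with at most $r$ negative eigenvalues; their size will be clear from the context. This is a closed cone. If $M\in\cN_r$, then $V^*MV\in\cN_r$ for every matrix $V$. In particular, principal submatrices of $M$ belong to $\cN_r$.

\begin{definition}
A list $\cG$ has the \emph{one-sided null space property} of order $r$ with constant $\tau$ if
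\[
\norm{M}_\infty\le\tau\norm{\cA_{\cG}(M)}_{\ell_2}\qquad\text{for all }M\in\cN_r.
\]
\end{definition}

The eigenvalue criterion in the next lemma and its qualitative stability are known \cite{CHST14,BDK}. We include the short proof.

\begin{lemma}\label{lm:nsp}
For a list $\cG$ of $m$ product bases, the following are equivalent.
\begin{enumerate}
\item[(i)] $\cG$ is rank-$r$ strictly complete.
\item[(ii)] $\ker\cA\cap\cN_r=\{0\}$.
\item[(iii)] $\cG$ has the one-sided null space property of order $r$ with some constant $\tau$.
\end{enumerate}
In this case, all $X,Z\succcurlyeq0$ satisfy
\begin{equation}\label{eq:error}
\norm{Z-X}_1\le(1+d\tau\sqrt m)\norm{X_c}_1+d\tau\norm{\cA(Z-X)}_{\ell_2}.
\end{equation}
\end{lemma}

\begin{proof}
The cone $\cN_r$ consists exactly of the differences $Z-X$ with $X,Z\succcurlyeq0$ and $\rank X\le r$. So (i) and (ii) are equivalent. The equivalence with (iii) follows from compactness of the unit sphere of $\cN_r$.

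Now let $X,Z\succcurlyeq0$. Then $Z-X_r\in\cN_r$. In every basis the diagonal of $X_c$ is nonnegative with sum $\norm{X_c}_1$, so $\norm{\cA(X_c)}_{\ell_2}\le\sqrt m\norm{X_c}_1$. Therefore
\[
\norm{Z-X}_1\le\norm{X_c}_1+d\norm{Z-X_r}_\infty\le\norm{X_c}_1+d\tau\big(\norm{\cA(Z-X)}_{\ell_2}+\sqrt m\norm{X_c}_1\big).\qedhere
\]
\end{proof}

We will use the bound on the number of negative eigenvalues through the following observation. It is a Hermitian variant of the fooling set argument from communication complexity \cite{KN}.

\begin{lemma}\label{lm:pairs}
Let $M\in\cN_r$ and $\lambda>0$. Let $s_0,s_0',\dots,s_r,s_r'$ be distinct indices with $|M(s_i,s_i')|\ge\lambda$ for all $i$. Then the principal submatrix on these indices has an entry of modulus at least $\lambda/(2r+2)$ outside the positions $(s_i,s_i')$ and $(s_i',s_i)$.
\end{lemma}

\begin{proof}
Write the submatrix as $P+Q$, where $P$ keeps the listed positions and $Q$ keeps all others. The matrix $P$ is a direct sum of $r+1$ blocks with eigenvalues $\pm|M(s_i,s_i')|$. If all entries of $Q$ had modulus less than $\lambda/(2r+2)$, then $\norm{Q}_\infty<\lambda$. By Weyl's inequality, $P+Q$ would have $r+1$ negative eigenvalues.
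\end{proof}

\section{A small ball estimate for generic product bases}

The small ball method \cite{Mendelson,KKRT} asks that a fixed fraction of the measurements exceed a threshold. We first prove a statement of this kind for matrix entries that need not be on the diagonal, and hence need not be measured. Section~\ref{sec:arbitrary} moves one of these entries to the diagonal.

\begin{definition}
A list $\cF$ of product bases on $n$ qubits is \emph{$(\theta,\gamma)$-spreading} if for every nonzero $M\in\CC^{d\times d}$ there is $g\in\cF$ such that $g^*Mg$ has more than $\theta d$ entries of modulus at least $\gamma\norm{M}_{\max}$, no two of them in the same row or column.
\end{definition}

For $\alpha\in\RR^n$ put
\[
g(\alpha)=\bigotimes_{i=1}^n\begin{pmatrix}\cos\alpha_i&-\sin\alpha_i\\ \sin\alpha_i&\cos\alpha_i\end{pmatrix}.
\]
As with the complement property in real phase retrieval \cite{BCE}, the next proof exploits that there are only finitely many support patterns.

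\begin{lemma}\label{lm:generic}
Let $n\ge1$. For almost all $\alpha^{(1)},\dots,\alpha^{(2n+1)}\in\RR^n$, the bases $g(\alpha^{(j)})$ form a $(1/2,\gamma)$-spreading list for some $\gamma>0$.
\end{lemma}

\begin{proof}
For $z\in\FF_2^n$, call $\{(s,s+z):s\in\FF_2^n\}$ the \emph{$z$-diagonal}. Call a set of positions \emph{thin} if it contains at most half of every $z$-diagonal. Fix thin sets $E_1,\dots,E_{2n+1}$ and consider the following linear system for $M$:
\begin{equation}\label{eq:system}
g(\alpha^{(j)})^*Mg(\alpha^{(j)})\ \text{ vanishes outside }E_j,\qquad j=1,\dots,2n+1.
\end{equation}
We claim that for some choice of angles it has only the solution $M=0$.

Take $\alpha^{(j)}=\frac\pi2t_j$ with independent uniform $t_j\in\{0,1\}^n$. Then $g(\alpha^{(j)})e_s=\pm e_{s+t_j}$. So \eqref{eq:system} says that $M$ is supported in $\bigcap_j\big(E_j+(t_j,t_j)\big)$. For a given position $(s,s')$, the shifted position $(s+t_j,s'+t_j)$ is uniform on the $(s+s')$-diagonal. It lies in $E_j$ with probability at most $1/2$. The expected size of the intersection is thus at most $d^2\,2^{-2n-1}=1/2$. For some choice of the $t_j$ it is empty, which proves the claim.

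Consequently, some $d^2\times d^2$ minor of \eqref{eq:system} is a nonzero trigonometric polynomial in the angles, and is therefore nonzero almost everywhere. There are finitely many tuples of thin sets. Hence, for almost all angles, all systems \eqref{eq:system} have only the zero solution. Fix such angles. For every $M\neq0$, the support of some $g(\alpha^{(j)})^*Mg(\alpha^{(j)})$ is then not thin.

Let $\varphi(M)$ be the maximum, over $j$ and $z$, of the $(d/2+1)$-th largest modulus on the $z$-diagonal of $g(\alpha^{(j)})^*Mg(\alpha^{(j)})$. This function is continuous, homogeneous and positive for $M\ne0$. Take $\gamma=\min\{\varphi(M):\norm{M}_{\max}=1\}$. Since the positions of a $z$-diagonal lie in distinct rows and columns, the list is $(1/2,\gamma)$-spreading.
\end{proof}

For each number of qubits, we fix one list as in Lemma~\ref{lm:generic}. We choose $1\ge\gamma_1\ge\gamma_2\ge\dots>0$ such that the lists on at most $k$ qubits are $(1/2,\gamma_k)$-spreading. To control the threshold for large $n$, we take tensor products of lists of bounded size. This device was used for Euclidean sections in \cite{IS}.

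\begin{lemma}\label{lm:tensor}
Let $1\le k\le n$, $q=\lceil n/k\rceil$ and $F=(4k+2)^q$. There is a $(1/F,\gamma_k^q)$-spreading list of at most $F$ product bases on $n$ qubits.
\end{lemma}

\begin{proof}
Let $\cF$ and $\cF'$ be $(\theta,\gamma)$- and $(\theta',\gamma')$-spreading in dimensions $D$ and $D'$. We show that the list of all $g\otimes g'$ with $g\in\cF$, $g'\in\cF'$ is $(\theta\theta'/|\cF'|,\gamma\gamma')$-spreading.

Let $\norm{M}_{\max}=1$, attained at the position $((a,b),(a',b'))$. Apply the hypothesis on $\cF$ to the $D\times D$ matrix $M((\cdot,b),(\cdot,b'))$. We obtain $g\in\cF$ and more than $\theta D$ pairs $(s,s')$, in distinct rows and columns, for which
\[
M^{s,s'}=(ge_s\otimes\id)^*M(ge_{s'}\otimes\id)
\]
satisfies $|M^{s,s'}(b,b')|\ge\gamma$. Apply the hypothesis on $\cF'$ to each of these matrices. More than $\theta D/|\cF'|$ of them yield the same $g'\in\cF'$. Each of those contributes more than $\theta'D'$ entries of $(g\otimes g')^*M(g\otimes g')$ of modulus at least $\gamma\gamma'$. All these entries lie in distinct rows and columns, as required.

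Now split the qubits into $q$ groups of size at most $k$, and apply this statement repeatedly to the lists of Lemma~\ref{lm:generic}.
\end{proof}

\section{Matrices of arbitrary rank}\label{sec:arbitrary}

In this section we prove Theorem~\ref{th:stable} and the first upper bound of Theorem~\ref{th:main}. The main step produces a large entry whose row and column agree on a set of qubits taken from a short list. These qubits can then be measured without losing the entry. The resulting recursion has logarithmic depth, which leads to a quasi-polynomial count as in the hitting sets of Forbes and Shpilka \cite{FS}.

\begin{proposition}\label{prop:reduce}
Let $\cF$ be $(\theta,\gamma)$-spreading on $n\ge1$ qubits. Let $\cC\subseteq\FF_2^n$ be a linear subspace with $\one\in\cC$ and $|\cC|>18r^2/\theta^2$. Then for every $M\in\cN_r$ there are $g\in\cF$, $c\in\cC\setminus\{0\}$ and indices $s,s'$ that agree on $\supp c$ such that
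\[
|(g^*Mg)(s,s')|\ge\frac{\gamma\norm{M}_{\max}}{(2r+2)^2}.
\]
\end{proposition}

\begin{proof}
We may assume $M\ne0$. Let $g$ be given by the spreading property, and put
\[
B=g^*Mg\in\cN_r,\qquad\lambda_i=\frac{\gamma\norm{M}_{\max}}{(2r+2)^i}\quad(i=0,1,2).
\]
Call a position $(s,s')$ \emph{reducible} if $s+s'$ vanishes on the support of some nonzero $c\in\cC$. Diagonal positions are reducible. Assume, for a contradiction, that $|B(s,s')|<\lambda_2$ at all reducible positions.

We first show that $B$ has many entries of modulus at least $\lambda_1$. There are more than $\theta d$ positions, in distinct rows and columns, with entries of modulus at least $\lambda_0$. None of them is diagonal. Such a position $(s,s')$ shares an index with at most two of the others, namely one in row $s'$ and one in column $s$. Choosing greedily, we obtain $p>\theta d/3$ disjoint pairs $\{s_i,s_i'\}$ with $|B(s_i,s_i')|\ge\lambda_0$.

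Join two of these pairs by an edge if some entry of $B$ with one index in each pair has modulus at least $\lambda_1$. The diagonal entries are smaller than $\lambda_1$ in modulus, so by Lemma~\ref{lm:pairs} this graph has no independent set of size $r+1$. By Tur\'an's theorem it has at least $\frac p2(\frac pr-1)$ edges. Every edge and every vertex accounts for two entries of modulus at least $\lambda_1$, and all these entries are different. Their number is therefore at least $p^2/r>\theta^2d^2/(9r)$.

It follows that for some $z\in\FF_2^n$ the set
\[
S=\{s:\ |B(s,s+z)|\ge\lambda_1\}
\]
has more than $\theta^2d/(9r)$ elements. Since $B$ is Hermitian, $S+z=S$. Since $S$ is not empty, the positions $(s,s+z)$ are not reducible. This means that $cz\ne0$ for every nonzero $c\in\cC$. Hence
\[
H=\{cz:\ c\in\cC\}
\]
is a subspace with $|\cC|$ elements, and it contains $z=\one z\neq0$. By averaging, some coset of $H$ contains more than $|\cC|\theta^2/(9r)>2r$ elements of $S$. These come in pairs $\{s,s+z\}$, so the coset contains $r+1$ disjoint pairs of this form.

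Let $s,s'$ lie in this coset, with $s+s'\ne z$. Then $s+s'=cz$ for some $c\in\cC\setminus\{\one\}$. The vector $cz$ vanishes on the support of $c+\one\in\cC\setminus\{0\}$. So $(s,s')$ is reducible and $|B(s,s')|<\lambda_2=\lambda_1/(2r+2)$. This contradicts Lemma~\ref{lm:pairs}, applied to the $r+1$ pairs with $\lambda=\lambda_1$.
\end{proof}

We now define the bases. Fix $r$ and a parameter $k$, which is either an integer at least $1100$ or $\infty$. Put $n_0=1100\log_2(2r)$. For integers $j\ge n_0$ let
\[
k_j=\min\{k,j\},\qquad F_j=(4k_j+2)^{\lceil j/k_j\rceil}.
\]
We have $128\ln(4x+2)\le x$ for $x\ge1100$, and $\ln(36r^2)\le4\log_2(2r)\le j/64$. Consequently,
\begin{equation}\label{eq:F}
\ln F_j\le\frac{2j\ln(4k_j+2)}{k_j}\le\frac j{64},\qquad 36r^2F_j^3\le e^{j/16}.
\end{equation}

\begin{proposition}\label{prop:recursion}
For every $j\ge0$ there is a list $\cG_j$ of at most $3^j$ product bases on $j$ qubits that has the one-sided null space property of order $r$ with a constant $\tau_j$. For $j<n_0$ one can take $\tau_j=1$. For $j\ge n_0$,
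\begin{equation}\label{eq:recursion}
|\cG_j|\le36r^2F_j^3\max_{i\le3j/4}|\cG_i|,\qquad\tau_j\le(4/\gamma_{k_j})^j\max_{i\le3j/4}\tau_i.
\end{equation}
\end{proposition}

\begin{proof}
For $j<n_0$, take all $3^j$ Pauli bases. Every Pauli string is diagonal in one of them, and the Pauli strings form an orthogonal basis of the matrix space. Thus $\norm{\cA(M)}_{\ell_2}\ge\norm{M}_2\ge\norm{M}_\infty$.

Let $j\ge n_0$. Lemma~\ref{lm:tensor} provides a $(1/F_j,\gamma_{k_j}^j)$-spreading list $\cF$ with $|\cF|\le F_j$. We also need a subspace $\cC\subseteq\FF_2^j$ such that
\[
\one\in\cC,\qquad18r^2F_j^2<|\cC|\le36r^2F_j^2,\qquad|\supp c|\ge j/4\ \text{ for all }c\in\cC\setminus\{0\}.
\]
It is obtained from $\{0,\one\}$ by the Gilbert--Varshamov argument. By Hoeffding's inequality, a Hamming ball of radius $j/4$ has at most $2^je^{-j/8}$ points. As long as $|\cC|<e^{j/8}$, some vector is therefore at distance more than $j/4$ from $\cC$. Adjoining it doubles $|\cC|$ and preserves the weight condition. By \eqref{eq:F}, we reach the required size.

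For $g\in\cF$, $c\in\cC\setminus\{0\}$, $T=\supp c$ and $h\in\cG_{j-|T|}$, form the product basis that agrees with $g$ on the qubits in $T$ and with $h$ on the remaining ones. Let $\cG_j$ be the list of all these bases. The first bound in \eqref{eq:recursion} is immediate. Together with \eqref{eq:F} and induction it gives $|\cG_j|\le e^{j/16}3^{3j/4}\le3^j$.

Let $M\in\cN_r$ and take $g,c,s,s'$ from Proposition~\ref{prop:reduce}. With $T=\supp c$, put
\[
\phi=\bigotimes_{i\in T}g_ie_{s_i},\qquad M'=(\phi\otimes\id)^*M(\phi\otimes\id)\in\cN_r,
\]
where $\id$ acts on the qubits outside $T$. Since $s$ and $s'$ agree on $T$, the number $(g^*Mg)(s,s')$ is an entry of $M'$ in an orthonormal basis. Using $(2r+2)^2\le36r^2\le2^j$ and $\norm{M}_{\max}\ge2^{-j}\norm{M}_\infty$, we get
\[
\norm{M'}_\infty\ge(\gamma_{k_j}/4)^j\norm{M}_\infty.
\]
On the other hand, $\cA_{\cG_{j-|T|}}(M')$ is a subvector of $\cA_{\cG_j}(M)$. Hence $\norm{M'}_\infty\le\tau_{j-|T|}\norm{\cA_{\cG_j}(M)}_{\ell_2}$. This proves the second bound in \eqref{eq:recursion}.
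\end{proof}

Iterating the first bound in \eqref{eq:recursion} leads to a sequence $n=j_1>\dots>j_\ell\ge n_0$ with $j_{i+1}\le3j_i/4$, which is empty if $n<n_0$. Any such sequence satisfies $\sum_ij_i\le4n$ and $\ell\le3\Lambda$. As $\Lambda\ge1$, there is a universal constant $C\ge1$ with
\begin{equation}\label{eq:count}
|\cG_n|\le3^{n_0}(36r^2)^\ell\prod_{i=1}^\ell F_{j_i}^3\le(2r)^{C\Lambda}\prod_{i=1}^\ell F_{j_i}^3.
\end{equation}

\begin{proof}[Proof of the first upper bound in Theorem~\ref{th:main}]
Take $k=\infty$. Then $F_{j_i}=4j_i+2\le6n$, and \eqref{eq:count} gives $|\cG_n|\le(2r)^{C\Lambda}(6n)^{9\Lambda}\le(2nr)^{C_1\Lambda}$. By Lemma~\ref{lm:nsp}, the list $\cG_n$ is rank-$r$ strictly complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stable}]
Choose an integer $k\ge1100$ with $24\ln(4k+2)/k\le(\eps/2)\ln2$. The terms $j_i<k$ sum to at most $4k$. So \eqref{eq:F} yields
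\[
\sum_i\ln F_{j_i}\le\frac{8n\ln(4k+2)}k+\frac k{16},\qquad\text{and hence}\qquad\prod_iF_{j_i}^3\le e^{3k/16}d^{\eps/2}.
\]
Put $a=\eps/(2C)$ and $\rho=\log_2(2r)$. From $\log_2x\le x$ we get $\Lambda\le\log_2(1/a)+a(2+n/\rho)$. Therefore
\[
(2r)^{C\Lambda}\le d^{\eps/2}(2r)^{1+C\log_2(2C/\eps)}.
\]
Inserting both estimates into \eqref{eq:count} gives the stated number of bases, provided that $K\ge e^{3k/16}$.

Iterating the second bound in \eqref{eq:recursion} shows that the null space property holds with $\tau=(4/\gamma_k)^{4n}=d^{4\log_2(4/\gamma_k)}$. Moreover, $\sqrt m\le3^{n/2}\le d$. Thus \eqref{eq:error} implies \eqref{eq:stable} for $K\ge3+4\log_2(4/\gamma_k)$. Both conditions on $K$ depend only on $\eps$.
\end{proof}

\section{Matrices of fixed rank}

For fixed $r$ we obtain a polynomial bound by induction on the rank. We say that a list \emph{detects rank $r$} if its null space contains no nonzero complex matrix of rank at most $r$.

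Suppose that lists $\cD_{i,r}$ on $i$ qubits which detect rank $r$ are given for all $i$. For a product basis $g$ on $n\ge1$ qubits, let $\cS_r(g)$ be the list of all bases
\[
g_1\otimes\dots\otimes g_j\otimes p\otimes h,\qquad0\le j<n,
\]
where $p$ is one of the three Pauli bases of a qubit and $h\in\cD_{n-j-1,r}$. Similar trees of prefixes are used for pure states in \cite{PZD,VD,Grewal}. For binary strings $x,y$ of equal length, let $B[x,y]$ be the block of $B$ whose rows begin with $x$ and whose columns begin with $y$. In this section $xa$ denotes concatenation.

\begin{lemma}\label{lm:blocks}
Let $Y$ lie in the null space of $\cS_r(g)$ and let $B=g^*Yg$. For every string $x$ of length $j<n$ and all $a,b\in\{0,1\}$, the block $B[xa,xb]$ is zero or has rank greater than $r$. Moreover, if $|\cD_{i,r}|\le(2i+1)^{2r-1}$ for all $i$, then $|\cS_r(g)|\le(2n+1)^{2r}$.
\end{lemma}

\begin{proof}
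The six projectors of the Pauli bases span $\CC^{2\times2}$. So, with $g'=g_1\otimes\dots\otimes g_{j+1}$, the matrix $(g'e_{xa}\otimes\id)^*Y(g'e_{xb}\otimes\id)$ lies in the null space of $\cD_{n-j-1,r}$. It is unitarily equivalent to $B[xa,xb]$, which proves the first claim. For the second,
\[
|\cS_r(g)|\le3\sum_{i=0}^{n-1}(2i+1)^{2r-1}\le\frac32\int_1^{2n+1}t^{2r-1}\,dt\le(2n+1)^{2r}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:detect}
For all $n\ge0$ and $r\ge1$, some list $\cD_{n,r}$ of at most $(2n+1)^{2r-1}$ product bases detects rank $r$.
\end{proposition}

\begin{proof}
The case $n=0$ is trivial, so let $n\ge1$. Take for $\cD_{n,1}$ the list of Lemma~\ref{lm:generic}. If $u,v\ne0$, the spreading property for $uv^*$ gives a basis $g$ in which both $g^*u$ and $g^*v$ have more than $d/2$ nonzero coordinates. Then $g^*uv^*g$ has a nonzero diagonal entry.

For $r\ge2$, let $\cD_{n,r}$ be the union of the lists $\cS_{r-1}(g)$ over $g\in\cD_{n,1}$. By induction and Lemma~\ref{lm:blocks}, it has the stated size. Suppose that its null space contains $Y\ne0$ of rank at most $r$. For $g\in\cD_{n,1}$, every block $(g^*Yg)[xa,xb]$ has rank $0$ or $r$. Taking $x$ empty shows that $\rank Y=r$. Write $Y=UV^*$ with $U,V\in\CC^{d\times r}$ of rank $r$.

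Fix $g\in\cD_{n,1}$. Let $U_x$ and $V_x$ consist of the rows of $g^*U$ and $g^*V$ that begin with $x$, so that $(g^*Yg)[x,y]=U_xV_y^*$. Given $s\in\FF_2^n$, let $x$ be the longest prefix of $s$ for which $U_x$ and $V_x$ both have rank $r$. Since $r\ge2$, it is a proper prefix. Let $a$ be the next letter of $s$.

If $U_{xa}\ne0$, then $U_{xa}V_x^*\ne0$, because $V_x^*$ is surjective. So one of the blocks $U_{xa}V_{xb}^*$ is nonzero and has rank $r$, which forces $\rank U_{xa}=r$. In the same way, $V_{xa}\ne0$ forces $\rank V_{xa}=r$. By the choice of $x$, one of $U_{xa}$ and $V_{xa}$ must vanish.

Thus, for every $g\in\cD_{n,1}$ and every $s$, row $s$ of $g^*U$ or of $g^*V$ is zero. If $u$ and $v$ are the first columns of $U$ and $V$, then $uv^*\ne0$ lies in the null space of $\cD_{n,1}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of the second upper bound in Theorem~\ref{th:main}]
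The list $\cS_r(\id)$, built from Proposition~\ref{prop:detect}, has at most $(2n+1)^{2r}$ elements. Suppose that its null space contains a nonzero $M\in\cN_r$. Let $x$ be a longest string with $M[x,x]\ne0$. The list contains the standard basis, so $x$ has length less than $n$, and
\[
M[x,x]=\begin{pmatrix}0&W\\W^*&0\end{pmatrix},\qquad W=M[x0,x1]\ne0.
\]
This principal submatrix has exactly $\rank W$ negative eigenvalues. So $\rank W\le r$, contrary to Lemma~\ref{lm:blocks}. By Lemma~\ref{lm:nsp}, the list is rank-$r$ strictly complete.
\end{proof}

\section{Lower bounds}

Let $\cV_n$ be the real span of the Pauli strings without an identity factor. It has dimension $3^n$. For a product basis $g$, put $O_g=\bigotimes_ig_i\sigma_zg_i^*\in\cV_n$. The projector onto $ge_s$ is $\bigotimes_i\frac12(\id+(-1)^{s_i}g_i\sigma_zg_i^*)$. Expanding it gives
\begin{equation}\label{eq:parity}
\langle ge_s,Mge_s\rangle=\frac{(-1)^{s_1+\dots+s_n}}d\tr(O_gM)\qquad\text{for }M\in\cV_n.
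\end{equation}
So each product basis imposes only one real linear condition on $\cV_n$.

We also use the following matrices. Given orthonormal bases $(u_i,v_i)$ of $\CC^2$, let
\begin{equation}\label{eq:ghz}
G=uv^*+vu^*,\qquad u=u_1\otimes\dots\otimes u_n,\quad v=v_1\otimes\dots\otimes v_n.
\end{equation}
Then $G\in\cV_n$, and its nonzero eigenvalues are $1$ and $-1$. Its diagonal vanishes in every product basis that measures some qubit $i$ in the basis $(u_i,v_i)$.

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
Consider any $m$ product bases. If $m\le n$, choose $(u_i,v_i)$ to be the $i$-th factor of the $i$-th basis for $i\le m$. Then $G\in\ker\cA\cap\cN_1$. By Lemma~\ref{lm:nsp}, $m(n,r)>n$.

Next let $k=\lfloor\log_2r\rfloor+1\le n$. If $m<3^k$, then by \eqref{eq:parity} some nonzero $M\in\cV_k$ has zero diagonal in the restrictions of all $m$ bases to the first $k$ qubits. After a change of sign, $M$ has at most $2^{k-1}\le r$ negative eigenvalues. Then $M\otimes e_0e_0^*\in\ker\cA\cap\cN_r$. Hence $m(n,r)\ge3^k>r^{\log_23}$.

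In particular, $m(n,r)=d^{o(1)}$ implies $r=d^{o(1)}$. Conversely, if $\rho=\log_2(2r)=o(n)$, then $\log_2m(n,r)\le C_1(\rho+\log_2n)\log_2(2+n/\rho)=o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limits}]
In \eqref{eq:ghz}, let $(u_i,v_i)$ be the columns of independent Haar distributed unitaries. The group $U(2)^n$ acts on $\cV_n$ by conjugation. This action is the tensor product of the standard representations of $n$ copies of $SO(3)$, and so it is irreducible. Since $\norm{G}_2^2=2$, Schur's lemma gives
\begin{equation}\label{eq:schur}
\EE\,\tr(OG)^2=2\cdot3^{-n}\norm{O}_2^2\qquad\text{for all }O\in\cV_n.
\end{equation}
By \eqref{eq:parity} and $\norm{O_g}_2^2=d$, we obtain $\EE\norm{\cA(G)}_{\ell_2}^2=2m3^{-n}$. The matrix $G$ is a difference of two rank-one projectors and $\norm{G}_1=2$. This proves the bound on $D_2$.

Let $\Pi$ be the orthogonal projection of $\cV_n$ onto the span of the $m$ matrices $O_g$. By \eqref{eq:schur}, some choice of $G$ satisfies $\norm{\Pi G}_2^2\le2m3^{-n}$, and hence
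\[
\norm{\Pi G}_1\le\sqrt d\,\norm{\Pi G}_2\le\eta:=\sqrt{2m(2/3)^n}.
\]
The matrix $M=G-\Pi G$ lies in $\ker\cA$ by \eqref{eq:parity}, and $\norm{M}_1\ge2-\eta$. Write $M=Z-X$, where $Z$ and $X$ are its positive and negative parts. By Lidskii's inequality, the ordered eigenvalues of $M$ and $G$ differ by at most $\eta$ in the $\ell_1$-norm. Since $G$ has only one negative eigenvalue, $\norm{X_c}_1\le\eta$. Thus $2-\eta\le D_1\eta$, which completes the proof of (a).

Under the assumption of (b) we have $\eta<2/3$. Split $M=M_2+M_c$ with $r=2$. As $G$ has rank two, $\norm{M_c}_1\le\norm{M-G}_1\le\eta$. Therefore
\[
\norm{M_2}_1\ge2-2\eta>\eta\ge\norm{M_c}_1.
\]
Since $\cA(M_2)=\cA(-M_c)$, the matrix $M_2$ is not a minimizer.
\end{proof}

\begin{remark}
The matrices \eqref{eq:ghz} also explain why rotated bases are needed. Suppose that all single-qubit bases are taken from a fixed set of $Q\ge2$ bases, and draw each $(u_i,v_i)$ uniformly from this set. In a given product basis, $G$ has a nonzero diagonal with probability at most $(1-1/Q)^n$. So strict completeness requires at least $(1-1/Q)^{-n}$ product bases, and Theorem~\ref{th:main} cannot hold with bounded $Q$. The construction for Theorem~\ref{th:stable} does use a finite set of single-qubit bases, which depends only on $\eps$.
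\end{remark}

\end{document}
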